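\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\msc}{\mu_{sc}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Fluctuations of Rough Functions of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
For an $N\times N$ Wigner matrix $H$ and a bounded continuous function $f$, the semicircle law states that
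\[
\av{f(H)}:=\frac1N\Tr f(H)\longrightarrow\int f\,d\msc,\qquad \msc(dx):=\frac1{2\pi}\sqrt{(4-x^2)_+}\,dx .
\]
Each diagonal entry of $f(H)$ has the same limit, and the off-diagonal entries tend to zero. Both fluctuate on the scale $N^{-1/2}$. The formula for the limiting variance makes sense for all $f\in L^2(\msc)$, which suggests that the limit theorem should need no smoothness of $f$ at all.

The limit was identified for Gaussian matrices in \cite{LP}. General Wigner matrices were treated in \cite{LP2,PRS,ORS} for functions with at least three derivatives, and in \cite{PRS} for Lipschitz functions if the entries satisfy a Poincar\'e inequality. The weakest condition known to us is due to Erd\H os and Schr\"oder \cite{ES}, who allow any $f$ of bounded variation. They obtain the speed of convergence $N^{-1/6}$, and they leave open the tightness of the process indexed by the functions $\1_{[-3,x]}$. The later work \cite{CES2} studies $\Tr f(H)A$ for $f\in H^2$ and $A$ of growing rank. For the spectral measure of a delocalized vector, tightness was proved in \cite{BPZ} under a four moment matching condition. For the regularity problem for $\Tr f(H)$ itself we refer to \cite{SW,LS}.

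In this paper we prove the limit theorem for functions with an \emph{arbitrarily small H\"older exponent}, with no smoothness assumption on the matrix entries. If the entries have a smooth density, we prove it for \emph{all square integrable} $f$; this is false for discrete entries. For the roughest functions we center $f(H)_{11}$ by $\av{f(H)}$, as in \cite{BP}. For functions of bounded variation we also obtain the essentially optimal speed $N^{-1/2+\epsilon}$ and settle the tightness question.

Local semicircle laws resolve the spectrum down to the scale $1/N$. An $\alpha$-H\"older function differs from its average on this scale by $N^{-\alpha}$, which exceeds the fluctuation when $\alpha<1/2$. We therefore need cancellations below the eigenvalue spacing, and we obtain them in two ways. The first is a bound on the second singular value of the matrix of squared eigenvector entries. It controls all functions $f$ at once and loses a factor $N^\epsilon$. The second has no loss but needs smooth entries: we integrate by parts along a vector field that moves the eigenvalues and fixes the eigenvectors.

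The first bound is related to eigenstate thermalization \cite{CES1}, which estimates the overlaps $u_k^*Au_l$ of eigenvectors with a given observable $A$. Invariance under relabelling of the coordinates, which is central to our proofs, has recently been applied to that problem in \cite{Rel}. What we need here is a bound on $\sum_k|u_k^*Au_k|^2$ that holds for all traceless diagonal $A$ simultaneously.

\section{Main results}
Let $H=(h_{ij})=N^{-1/2}(\xi_{ij})$ be real symmetric or complex Hermitian, with independent entries for $i\le j$. The $\xi_{ij}$ with $i<j$ are copies of a variable $\xi$, and the $\xi_{ii}$ are copies of a real variable $\xi_d$. Both variables are centered, have all moments finite and do not depend on $N$. We assume that $\E|\xi|^2=1$ and that $\bar\xi$ has the same law as $\xi$, and we set $\sigma_2:=\E\xi^2$ and $\sigma_4:=\E|\xi|^4$. The law of $H$ is then invariant under conjugation by permutation matrices. We refer to this as \emph{exchangeability}. The eigenvalues of $H$ are denoted by $\lambda_k$, and $(u_k)$ is an orthonormal eigenbasis.

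An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for each $\epsilon>0$, we have $|X|\le N^\epsilon Y$ with overwhelming probability. The symbol $\lesssim$ denotes an inequality up to a constant independent of $N$, and $\|\cdot\|_p$ refers to Lebesgue measure. Since $\|H\|\le3$ with overwhelming probability, we take the test functions in the theorems to be real Borel functions vanishing outside $[-3,3]$, unless stated otherwise.

We study the random variables
\[
X_N(f):=\sqrt N\big(f(H)_{11}-\av{f(H)}\big),\qquad Y_N(f):=\sqrt N f(H)_{12}.
\]
Let $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$ be the orthonormal polynomials of $\msc$, and let $a_k=a_k(f):=\int fU_k\,d\msc$. Define
\[
X(f):=a_1\xi_d+\Delta_f,\qquad Y(f):=a_1\xi+\widetilde\Delta_f,
\]
where $\Delta_f$ (real) and $\widetilde\Delta_f$ (complex) are centered Gaussians, independent of $\xi_d$ and $\xi$, with
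\[
\E\Delta_f^2=(\sigma_4-1)a_2^2+\sum_{k\ge3}(1+\sigma_2^k)a_k^2,\qquad
\E|\widetilde\Delta_f|^2=\sum_{k\ge2}a_k^2,\qquad \E\widetilde\Delta_f^2=\sum_{k\ge2}\sigma_2^ka_k^2 .
\]
These are the limits of \cite[Theorems 2.2 and 2.3]{ES}, written in the basis $U_k$. In particular, it is known that
\begin{equation}\label{clt}
X_N(f)\Rightarrow X(f),\qquad Y_N(f)\Rightarrow Y(f)
\end{equation}
for $f\in C_c^\infty$.

\begin{definition}
For $0<\alpha\le1$, the class $\mathcal R^\alpha$ consists of the bounded $f$ whose upper and lower Darboux sums satisfy
\[
\ell\sum_{j\in\mathbb Z}\Big(\sup_{[j\ell,(j+1)\ell]}f-\inf_{[j\ell,(j+1)\ell]}f\Big)\le C_f\,\ell^\alpha,\qquad0<\ell\le1 .
\]
\end{definition}
Functions of bounded variation lie in $\mathcal R^1$. Functions that are $\alpha$-H\"older or have finite $1/\alpha$-variation lie in $\mathcal R^\alpha$. The indicator of a set whose boundary has upper box dimension less than one lies in some $\mathcal R^\alpha$.

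\begin{theorem}\label{thm:rough}
The limits \eqref{clt} hold for every $f\in\mathcal R^\alpha$ and every $\alpha>0$. If $\alpha>1/2$, the centering $\av{f(H)}$ may be replaced by $\int f\,d\msc$. The limit for $Y_N(f)$ holds for every Riemann integrable $f$.
\end{theorem}

To remove the regularity of $f$ altogether we make the following assumption.
\begin{enumerate}
\item[(S)] The variable $\xi$ has a density $e^{-v}$ on $\R$ or on $\C$, and $\xi_d$ has a density $e^{-v_d}$ on $\R$. The functions $v,v_d$ are $C^2$ with bounded second derivatives, and both laws satisfy a Poincar\'e inequality.
\end{enumerate}

\begin{theorem}\label{thm:L2}
Assume \textup{(S)}. There is a constant $C$ such that, for all $N\ge3$ and all $f\in L^2(\R)$,
\begin{equation}\label{L2}
\E X_N(f)^2+\E|Y_N(f)|^2\le C\|f\|_2^2 .
\end{equation}
The limits \eqref{clt} hold for every $f\in L^2([-3,3])$.
\end{theorem}

Square integrability inside $(-2,2)$ is needed for the limits to be defined. Some assumption on the entries is needed as well. Indeed, if $\xi$ and $\xi_d$ take countably many values, then all eigenvalues, for all $N$, lie in one countable set $\Sigma$. The function $f(x)=x^4\1_\Sigma(x)$ vanishes almost everywhere, but $X_N(f)=X_N(x^4)$ has a nondegenerate limit.

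Our next result sharpens \cite{ES} within the class considered there.

\begin{theorem}\label{thm:BV}
\textup{(i)} If $\sigma_2>-1$ and $f$ has bounded variation, then for all $\epsilon>0$ and $t\in\R$,
\[
\Big|\E e^{it\sqrt N(f(H)_{11}-\int f d\msc)}-\E e^{itX(f)}\Big|\le C_{f,\epsilon}(1+|t|)^3N^{-1/2+\epsilon}.
\]
\textup{(ii)} The process $Z_N(x):=\sqrt N\big(\1_{[-3,x]}(H)_{11}-\msc([-3,x])\big)$ converges in distribution in $D[-3,3]$ to the continuous process $x\mapsto X(\1_{[-3,x]})$. Here the $\Delta_f$ are jointly Gaussian, with covariance given by polarization.
\end{theorem}

In the normalization of \cite[Theorem 2.2]{ES}, part (i) improves the error $N^{-2/3}$ to $N^{-1+\epsilon}$. The exponent is optimal, as the Edgeworth expansion for $f(x)=x^2$ shows when $|\xi|^2$ has a nonzero third cumulant. The proofs of Theorem \ref{thm:BV} and of the diagonal case $\alpha>1/2$ of Theorem \ref{thm:rough} do not use exchangeability, and they apply under the hypotheses of \cite{ES}.

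The key to small $\alpha$ is the following estimate. Let $S$ be the doubly stochastic matrix $S_{ik}=|u_k(i)|^2$, and let $J$ be the matrix with all entries $1/N$.

\begin{theorem}\label{thm:S}
We have $\|S-J\|\prec N^{-1/2}$. Consequently, simultaneously for all functions $f\colon\R\to\R$,
\begin{equation}\label{allf}
\sum_{i=1}^N\big(f(H)_{ii}-\av{f(H)}\big)^2\prec\av{f(H)^2}.
\end{equation}
\end{theorem}

Three questions are not answered here.
\begin{enumerate}
\item We do not replace $\av{f(H)}$ by $\int f\,d\msc$ for $\alpha\le1/2$ or in Theorem \ref{thm:L2}. This amounts to showing that $\Tr f(H)-N\int f\,d\msc=o(\sqrt N)$, a statement about eigenvalues only.
\item Without (S), we do not reach all Riemann integrable $f$ on the diagonal.
\item Theorem \ref{thm:L2} does not use the vanishing of the semicircle density at $\pm2$.
\end{enumerate}

We will use the following standard results. Let $G(z)=(H-z)^{-1}$, and let $m(z)$ be the Stieltjes transform of $\msc$. Simultaneously for all $z=x+i\eta$ with $|x|\le5$ and $1/N\le|\eta|\le1$, and for all intervals $I$,
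\begin{equation}\label{ll}
\av{G(z)}-m(z)\prec\frac1{N|\eta|},\qquad G(z)_{ij}-\delta_{ij}m(z)\prec\frac1{\sqrt{N|\eta|}},\qquad \av{\1_I(H)}-\msc(I)\prec\frac1N ;
\end{equation}
see \cite{EKYY,BK}. The same bounds hold for the minor $\widehat H$ obtained by deleting the first row and column. We write $\widehat G$ for its resolvent and keep the normalization $1/N$ in its trace. Let $h$ be the first column of $H$ without $h_{11}$. If $A$ is a function of $\widehat H$, then by \cite[Lemma B.26]{BS},
\begin{equation}\label{quad}
Q(A):=\sqrt N\big(h^*Ah-\av A\big)\quad\text{satisfies}\quad\E\big[|Q(A)|^p\,\big|\,\widehat H\big]\le C_p\av{AA^*}^{p/2},\qquad p\ge2.
\end{equation}
Finally, the limits $X(f)$ and $Y(f)$ depend continuously on $f\in L^2$. By approximation with smooth functions, the first limit in \eqref{clt} therefore holds on any linear space of functions that contains $C_c^\infty((-3,3))$ and on which
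\begin{equation}\label{approx}
\limsup_{N\to\infty}\E X_N(f)^2\le C\|f\|_2^2 .
\end{equation}
The same is true for $Y_N$.

\section{The matrix of squared eigenvector entries}
In this section we prove Theorem \ref{thm:S}. We dominate $S-J$ by a matrix $T$ that depends smoothly on $H$, and we estimate the moments of $T$ by resampling two rows of $H$.

For $x\in I:=[-4,4]$ put
\[
M_x:=1+\int_{1/N}^1\Im G(x+i\eta)\frac{d\eta}\eta=\mu(H-x),\qquad \mu(u):=1+\int_{1/N}^1\frac{d\eta}{u^2+\eta^2}\asymp1+\frac1{|u|+1/N}.
\]
Hence, for $1/N\le|\eta|\le1$,
\begin{equation}\label{factor}
G(x+i\eta)=M_x^{1/2}OM_x^{1/2}\quad\text{with }\|O\|\lesssim1,\qquad\text{and}\qquad\Big\|\int_IM_x\,dx\Big\|\lesssim\log N .
\end{equation}
By \eqref{ll}, the quantity $L:=\log N\cdot\max_j\sup_{x\in I}(M_x)_{jj}$ satisfies $L\prec1$. With the projection $\Pi:=1-J$, define
\[
T_x:=\Pi\,\big(|(M_x)_{jk}|^2\big)_{j,k}\,\Pi,\qquad T:=\int_IT_x\,dx .
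\]
To a vector $a\in\C^N$ we associate the matrices $A:=\operatorname{diag}(\Pi a)$ and $\widetilde A:=M_x^{1/2}AM_x^{1/2}$. Likewise, $C$ and $\widetilde C$ are associated to a vector $c$. Then $c^*T_xa=\Tr\widetilde C^*\widetilde A$, so $T_x\ge0$. For $e:=e_1-e_2$ we have
\begin{equation}\label{triv}
\Tr T_x\le NL^2,\qquad e^*Te\lesssim L^2,\qquad\|T\|\lesssim N^2 .
\end{equation}
If $\|H\|\le3$, then keeping only the diagonal terms in the eigenbasis gives
\[
a^*Ta\ge\sum_k|u_k^*Au_k|^2\int_I\mu(\lambda_k-x)^2dx\gtrsim N\|(S-J)^{\mathsf T}a\|^2 .
\]
It therefore suffices to prove that $\|T\|\prec1$.

Fix an integer $p\ge1$, on which constants may depend, and set $\Phi(H):=T^pe$. We write $\partial_V$ for the derivative with respect to $H$ in the direction $V$.

\begin{lemma}\label{lem:pert}
Fix an index $i$. For each $b$, let $V_b$ be a Hermitian matrix supported on the entries $(i,b)$ and $(b,i)$, with $\|V_b\|\le\tau$. If $L\tau$ is smaller than a suitable constant, then for all vectors $a,c$,
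\begin{gather}
\|\Phi(H+V_b)-\Phi(H)-\partial_{V_b}\Phi\|\lesssim L^3\tau^2\|T\|^{p-1/2},\label{second}\\
\sum_b|c^*(\partial_{V_b}T)a|^2\lesssim L^3\tau^2\int_I(c^*T_xc)(a^*T_xa)\,dx .\label{first}
\end{gather}
\end{lemma}

\begin{proof}
Replace $H$ by $H+\theta V_b$. We extend $M_x$ and $T$ analytically in $\theta$ by writing $\Im G(z)=(G(z)-G(\bar z))/2i$ and $|M_{jk}|^2=M_{jk}M_{kj}$. Note that $\|M_x^{1/2}V_bM_x^{1/2}\|\le2\tau\max_j(M_x)_{jj}$. So \eqref{factor} and the Neumann series show that, on a disc $|\theta|\le c_0/(L\tau)$,
\[
M_x(\theta)=M_x^{1/2}(1+K)M_x^{1/2}\quad\text{with }\|K\|\le1 .
\]
On this disc,
\[
|c^*T_x(\theta)a|=|\Tr\widetilde C^*(1+K)\widetilde A(1+K)|\le4\|\widetilde C\|_\HS\|\widetilde A\|_\HS .
\]
Integrating in $x$ and applying Cauchy--Schwarz, we get $T(\theta)=T^{1/2}BT^{1/2}$ with $\|B\|\le4$. Thus $\|T(\theta)^pe\|\lesssim L\|T\|^{p-1/2}$ by \eqref{triv}, and \eqref{second} follows from Cauchy's estimate.

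Since $\partial_VG=-GVG$, the number $c^*(\partial_{V_b}T)a$ is an integral against $d\eta/\eta$ over $[1/N,1]$ of four terms $\pm\frac1{2i}\Tr V_bY$. Here
\[
Y=\int_IG(x\pm i\eta)AM_xC^*G(x\pm i\eta)\,dx=\int_IM_x^{1/2}O\widetilde A\widetilde C^*OM_x^{1/2}dx,
\]
or $Y$ is the same expression with $A$ and $C^*$ interchanged. We have
\[
\sum_b|\Tr V_bY|^2\le2\tau^2\big(\|Ye_i\|^2+\|Y^*e_i\|^2\big).
\]
For any vectors $y_x$, Cauchy--Schwarz gives $\|\int M_x^{1/2}y_x\,dx\|^2\le\|\int M_x\,dx\|\int\|y_x\|^2dx$. Therefore
\[
\|Ye_i\|^2+\|Y^*e_i\|^2\lesssim L\int_I\|\widetilde A\|_\HS^2\|\widetilde C\|_\HS^2\,dx .
\]
The $\eta$-integration costs a factor $(\log N)^2\le L^2$. This proves \eqref{first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Call $B=B(H)$ equivariant if $B(\pi H\pi^*)=\pi B(H)\pi^*$ for all permutation matrices $\pi$. If moreover $B=\Pi B\Pi$, then averaging over the pairs $e_i-e_j$ gives
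\begin{equation}\label{exch}
\E e^*Be=\frac2{N-1}\E\Tr B .
\end{equation}
The matrices $T_x$ and $T$ are equivariant, so $\E\|\Phi\|^2=\frac2{N-1}\E\Tr T^{2p}$. Let $\E_{12}$ denote the expectation over the first two rows and columns of $H$. We estimate $\E_{12}\Phi$ and $\Phi-\E_{12}\Phi$ separately.

Fix a small $\epsilon>0$. With overwhelming probability, $L\le N^\epsilon$ and all entries of $H$ and of an independent copy of $H$ are at most $N^{-1/2+\epsilon}$ in modulus. By the last bound in \eqref{triv}, the complementary event contributes $O(N^{-2})$ to each expectation below.

\emph{The conditional mean.} If $\pi$ is the transposition of $1$ and $2$, then $\Phi(\pi H\pi)=-\pi\Phi(H)$. Hence $\pi\E_{12}\Phi=-\E_{12}\Phi$, which means that $\E_{12}\Phi$ is a multiple of $e$. Using $(e^*T^pe)^2\le(e^*Te)(e^*T^{2p-1}e)$, \eqref{triv} and \eqref{exch}, we find
\[
\E\|\E_{12}\Phi\|^2\le\tfrac12\E(e^*T^pe)^2\lesssim N^{-1+2\epsilon}\big(\E\Tr T^{2p-1}+1\big).
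\]

\emph{The conditional variance.} Let $V_{ib}$ be the change of $H$ caused by resampling $h_{ib}$. The Efron--Stein inequality gives
\[
\E\|\Phi-\E_{12}\Phi\|^2\le\sum_{i=1,2}\sum_b\E\|\Phi(H+V_{ib})-\Phi(H)\|^2 .
\]
We apply Lemma \ref{lem:pert} with $\tau=2N^{-1/2+\epsilon}$. The remainders \eqref{second} contribute at most $N^{-1+C\epsilon}\E\|T\|^{2p-1}$. For the linear terms write
\[
\partial_V\Phi=\sum_{q+r=p-1}T^q(\partial_VT)T^re .
\]
We use \eqref{first} with $a=T^re$ and $c=T^qe_j$, and sum over $j$. The term $(q,r)$ then contributes at most
\[
N^{-1+C\epsilon}\E\int_I\Tr(T^{2q}T_x)\,e^*T^rT_xT^re\,dx\lesssim N^{-2+C\epsilon}\E\int_I\Tr(T^{2q}T_x)\Tr(T^{2r}T_x)\,dx ,
\]
where we used \eqref{exch}. The map $\varphi\mapsto\Tr(\varphi(T)T_x)$ is a positive measure on $[0,\infty)$. So H\"older's inequality and \eqref{triv} yield
\[
\int_I\Tr(T^{2q}T_x)\Tr(T^{2r}T_x)\,dx\le\int_I\Tr T_x\cdot\Tr(T^{2p-2}T_x)\,dx\le NL^2\Tr T^{2p-1}.
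\]

Combining the two estimates and applying H\"older's inequality once more, we obtain
\[
\E\Tr T^{2p}\lesssim N^{C\epsilon}\big(\E\Tr T^{2p-1}+1\big)\le N^{C\epsilon}\Big(N^{\frac1{2p}}\big(\E\Tr T^{2p}\big)^{1-\frac1{2p}}+1\Big).
\]
Thus $\E\Tr T^{2p}\lesssim N^{1+2pC\epsilon}$. Since $p$ and $\epsilon$ are arbitrary, $\|T\|\prec1$. Finally, the left side of \eqref{allf} is the squared norm of $S-J$ applied to the vector $(f(\lambda_k))_k$.
\end{proof}

\section{Diagonal entries}
We now prove the diagonal part of Theorem \ref{thm:rough} and Theorem \ref{thm:BV}. The first step is the linearization of \cite[Section 4]{ES}. We rederive it with a Poisson smoothing in place of Pleijel's formula and track its dependence on $f$. Its main term is a single quadratic form, which we will then treat as a whole.

\begin{proposition}\label{prop:lin}
Let $f$ be supported in $[-4,4]$, possibly depending on $N$, with total variation $\|f\|_{BV}\le1$. Let $\tilde f$ be its convolution with the Poisson kernel of width $1/N$. There is a real function $g$ with $\|g\|_\infty+\|g'\|_1\lesssim\log N$ and $a_k(g)=a_{k+2}(\tilde f)$ for all $k\ge0$, such that
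\begin{equation}\label{lin}
X_N(f)=a_1(f)\xi_{11}+Q(g(\widehat H))+O_\prec(N^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
Write $f$ as a difference of monotone functions, and let $|df|$ be the sum of their Stieltjes measures. Then
\[
|f(\lambda)-\tilde f(\lambda)|\lesssim\int\frac{|df|(x)}{1+N|\lambda-x|}\lesssim\frac1N\int\mu(\lambda-x)\,|df|(x).
\]
It follows that
\begin{equation}\label{smooth}
(f-\tilde f)(H)_{11}\prec\frac1N,\qquad\int|f-\tilde f|\,d\msc\prec\frac1N,\qquad\|f-\tilde f\|_2\lesssim N^{-1/2}.
\end{equation}
By the Cauchy--Riemann equations and an integration by parts,
\[
\tilde f(\lambda)=\frac1\pi\int f(x)\Im\frac{1}{\lambda-x-i}\,dx+\frac1\pi\int\!\!\int_{1/N}^1\Re\frac{1}{\lambda-x-i\eta}\,d\eta\,df(x)=:\int\frac{\nu(dz)}{\lambda-z}.
\]
The complex measure $\nu$ satisfies $\int|\Im z|^{-1}|\nu|(dz)\lesssim\log N$. Define
\[
g(\lambda):=\int\frac{m(z)^2\,\nu(dz)}{\lambda-z}.
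\]
This function is real and obeys the stated bounds. The generating function $(\lambda-z)^{-1}=-\sum_kU_k(\lambda)(-m(z))^{k+1}$ shows that
\begin{equation}\label{coef}
a_k(\tilde f)=-\int(-m)^{k+1}d\nu,\qquad\text{and hence}\qquad a_k(g)=a_{k+2}(\tilde f).
\end{equation}

Put $y:=h^*\widehat Gh-m-h_{11}$. The Schur complement formula reads $G_{11}=m+mG_{11}y$, so $G_{11}=m+m^2y+m^2G_{11}y^2$. By \eqref{ll} and \eqref{quad} we have $y\prec(N|\Im z|)^{-1/2}$. Therefore
\[
G_{11}=m-m^2h_{11}+m^2N^{-1/2}Q(\widehat G)+O_\prec\big((N|\Im z|)^{-1}\big).
\]
We integrate this against $\nu$ and use \eqref{smooth} and \eqref{coef}. Since $\av{f(H)}-\int f\,d\msc\prec1/N$ by the last bound in \eqref{ll}, we obtain \eqref{lin}.
\end{proof}

The function $g^2$ has total variation $O(\log^2N)$, so \eqref{ll} gives
\begin{equation}\label{g2}
\av{g(\widehat H)^2}=\sum_{k\ge2}a_k(\tilde f)^2+O_\prec(1/N).
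\end{equation}
All our error terms have polynomially bounded moments, so the $\prec$ bounds carry over to moments. By \eqref{quad}, \eqref{lin}, \eqref{g2} and homogeneity, every $f$ supported in $[-4,4]$ satisfies
\begin{equation}\label{mom}
\big(\E|X_N(f)|^p\big)^{1/p}\le C_p\|f\|_2+C_{p,\epsilon}N^{-1/2+\epsilon}\|f\|_{BV}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rough} for diagonal entries]
Let $f\in\mathcal R^\alpha$ and $1/N\le\ell\le1$. Let $f_\ell$ be the step function equal to $f(j\ell)$ on $[j\ell,(j+1)\ell)$. Then $\|f_\ell\|_{BV}\lesssim\ell^{\alpha-1}$ and $\|f-f_\ell\|_1\lesssim\ell^\alpha$. By \eqref{ll}, each of these intervals has mass $O_\prec(\ell)$ under the spectral measure of every $e_i$. Hence
\begin{equation}\label{step}
\max_i|f-f_\ell|(H)_{ii}\prec\ell^\alpha .
\end{equation}
Take $\ell=N^{-1/2}$. By \eqref{mom}, we have $\limsup\E X_N(f_\ell)^2\le C\|f\|_2^2$. For the bounded function $r:=f-f_\ell$, exchangeability, \eqref{allf} and \eqref{step} give
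\[
\E X_N(r)^2=\E\sum_i\big(r(H)_{ii}-\av{r(H)}\big)^2\lesssim N^{\epsilon}\ell^\alpha\longrightarrow0
\]
for small $\epsilon$. This proves \eqref{approx} on $\mathcal R^\alpha$, and with it the limit theorem.

If $\alpha>1/2$, take $\ell=1/N$ instead. Then \eqref{step} alone gives $X_N(r)\prec N^{1/2-\alpha}$, and the last term of \eqref{mom} for $f_\ell$ is $O(N^{1/2-\alpha+\epsilon})$. So exchangeability is not needed in this case. Moreover, \eqref{ll} and \eqref{step} give $\av{f(H)}-\int f\,d\msc\prec N^{-\alpha}$, so the centering may be changed.
\end{proof}

For the speed of convergence we need a normal approximation for quadratic forms. Its first step is the invariance principle for multilinear polynomials; compare \cite{MOO}.

\begin{lemma}\label{lem:Q}
For a deterministic Hermitian matrix $A$, the variance of $Q(A)$ is
\[
s_A^2=\av{A^2}+\sigma_2^2\av{AA^{\mathsf T}}+(\sigma_4-2-\sigma_2^2)\frac1N\sum_jA_{jj}^2 ,
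\]
and $|\E e^{itQ(A)}-e^{-t^2s_A^2/2}|\lesssim|t|^3\|A\|^3N^{-1/2}$.
\end{lemma}

\begin{proof}
The variance is a direct computation. The form $Q(A)$ is affine in each of the independent centered vectors $(\Re\xi_{j1},\Im\xi_{j1},|\xi_{j1}|^2-1)$. We replace these one at a time by Gaussian vectors with the same covariance, which does not change the variance. At each step, the part of the polynomial that contains the $j$-th vector has third absolute moment $O(\|A\|^3N^{-3/2})$. By Taylor expansion, the characteristic function changes in total by $O(|t|^3\|A\|^3N^{-1/2})$.

After diagonalization, the resulting polynomial is $\sum_j\big(\mu_j(\gamma_j^2-1)+b_j\gamma_j\big)$ with independent standard Gaussians $\gamma_j$. Its coefficients satisfy $|\mu_j|\lesssim\|A\|N^{-1/2}$ and $\sum_j(2\mu_j^2+b_j^2)=s_A^2\lesssim\|A\|^2$. The logarithm of its characteristic function is
\[
\sum_j\Big(-it\mu_j-\tfrac12\log(1-2it\mu_j)-\frac{t^2b_j^2}{2(1-2it\mu_j)}\Big)=-\frac{t^2s_A^2}2+O\big(|t|^3s_A^2\max_j|\mu_j|\big).
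\]
The claim follows because the exponential is $1$-Lipschitz on the left half plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
(i) We apply Lemma \ref{lem:Q} to $A=g(\widehat H)$, conditionally on $\widehat H$ and $\xi_{11}$. By \eqref{lin}, it remains to show that $s_A^2=\E\Delta_f^2+O_\prec(N^{-1/2})$.

The term $\av{A^2}$ is given by \eqref{g2}. Integrating the entrywise law in \eqref{ll} against $m^2d\nu$ gives $A_{jj}=a_2(\tilde f)+O_\prec(N^{-1/2})$. If $\sigma_2=1$, then $A^{\mathsf T}=A$. If $|\sigma_2|<1$, we use \cite[Lemma 9]{ES2}, as recalled in the proof of \cite[Lemma 4.1]{ES}. Together with \eqref{ll} it gives
\[
\av{\widehat G(z)\widehat G(z')^{\mathsf T}}=\frac{m(z)m(z')}{1-\sigma_2m(z)m(z')}+O_\prec\Big(\frac1{\sqrt N\,|\Im z\Im z'|}\Big).
\]
We integrate this against $m^2d\nu$ in both variables and expand the geometric series. By \eqref{coef}, in both cases
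\[
\av{AA^{\mathsf T}}=\sum_{k\ge2}\sigma_2^{k-2}a_k(\tilde f)^2+O_\prec(N^{-1/2}).
\]
Finally, the last bound in \eqref{smooth} allows us to replace $\tilde f$ by $f$.

(ii) The finite dimensional distributions converge by Theorem \ref{thm:rough} and linearity. Take a uniform grid in $[-3,3]$ with mesh of order $N^{-3/4}$. For grid points $x<y$, the bounds \eqref{ll} and \eqref{mom}, applied to $\1_{(x,y]}$, give
\[
\E|Z_N(y)-Z_N(x)|^4\lesssim|y-x|^2+N^{-2+4\epsilon}\lesssim|y-x|^2 .
\]
By Kolmogorov's criterion, the piecewise linear interpolations of $Z_N$ on this grid are tight in $C[-3,3]$. Every cell of the grid has mass $O_\prec(N^{-3/4})$ under the spectral measure of $e_1$. So $Z_N$ is uniformly within $O_\prec(N^{-1/4})$ of its interpolation, and the claim follows.
\end{proof}

\section{Square integrable test functions}
In this section we assume (S) and prove the diagonal part of \eqref{L2}. The limit theorem then follows from \eqref{approx}. No factor $N^\epsilon$ may be lost, so we begin with two preliminary bounds that are free of such factors. Throughout the section, $\eta:=1/N$ and $G_y:=G(y+i\eta)$.

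The first bound is of a known type. The descent over scales in its proof comes from \cite{CMS}.

\begin{lemma}\label{lem:G}
For every $q\ge1$ we have $\sup_{y\in\R}\max_{a,b}\E|(G_y)_{ab}|^q\le C_q$.
\end{lemma}

\begin{proof}
The bound on $\|H\|$ settles the case $|y|\ge4$, so let $|y|\le4$. For dyadic $K\in[1,N]$ put $z_K:=y+iK/N$ and $w_K:=z_K+\av{G(z_K)}$. Define $\varepsilon_{j,K}$ by
\[
-1/G(z_K)_{jj}=w_K+\varepsilon_{j,K}.
\]
The Schur complement formula, \eqref{quad} and eigenvalue interlacing show that $\varepsilon_{j,K}/\sqrt{1+|w_K|}$ has $L^q$ norm at most $C_qK^{-1/2}$. Therefore
\[
R_j:=1+\sum_K\frac{K^{1/4}|\varepsilon_{j,K}|}{\sqrt{1+|w_K|}}\qquad\text{and}\qquad\bar R:=\frac1N\sum_jR_j^5
\]
have bounded moments of all orders. Since $|\partial_tG(y+it)_{jj}|\le|G(y+it)_{jj}|/t$, we also have
\begin{equation}\label{mono}
|G(z_K)_{jj}|\le(K'/K)\,|G(z_{K'})_{jj}|\qquad\text{for }K'\ge K.
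\end{equation}

Suppose that $|w_{K'}|\ge1/11$ for all $K'>K$. If in addition $K'\ge C_0R_j^4$ with a large constant $C_0$, then $|\varepsilon_{j,K'}|\le|w_{K'}|/2$, and so $|G(z_{K'})_{jj}|\le22$. We use \eqref{mono} with the smallest such $K'$, or the trivial bound $N/K$ if there is none. This gives $|G(z_K)_{jj}|\lesssim R_j^4$ for all $j$. Hence $|w_K|\lesssim\bar R$, and
\[
|1+w_K(w_K-z_K)|=\Big|\frac1N\sum_j\varepsilon_{j,K}G(z_K)_{jj}\Big|\lesssim K^{-1/4}\bar R^{3/2}.
\]
For $K\ge C_1\bar R^6$ the left side is at most $1/2$. Since $|z_K|\le5$, this forces $|w_K|\ge1/11$. By downward induction, $|w_K|\ge1/11$ for all $K\ge C_1\bar R^6$. A last application of \eqref{mono} gives $|(G_y)_{jj}|\lesssim\bar R^6+R_j^4$, which proves the claim for $a=b$.

For the off-diagonal entries we use $G_{12}=-G_{11}\sum_{b\ge2}h_{1b}\widehat G_{b2}$. Given $\widehat H$, the sum has $L^q$ norm at most $C_q(\Im\widehat G_{22})^{1/2}$. Now apply the diagonal case to $H$ and to $\widehat H$, which is a rescaled Wigner matrix.
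\end{proof}

Let $\beta=1$ in the real case and $\beta=2$ in the complex case. We equip the real space of symmetric, respectively Hermitian, matrices with the inner product $\Tr AB$. Write the density of $H$ as $e^{-\mathcal V}$ and put $\Psi:=\nabla\mathcal V(H)$. By (S), we have $\|\Hess\mathcal V\|\lesssim N$.

Exponentiating and integrating the inequality $v(x-t)\le v(x)-t\cdot\nabla v(x)+C|t|^2$ gives $\E e^{t\cdot\nabla v(\xi)}\le e^{C|t|^2}$, and the same holds for $v_d$. Thus $N^{-1/2}\Psi$ is a Hermitian matrix with independent centered subgaussian entries. In particular, $\eta\|\Psi\|$ and $e^{\eta|\Tr\Psi|}$ have bounded moments of all orders. Together with Lemma \ref{lem:G}, this shows that
\[
\Gamma(y):=1+\eta\|\Psi\|+|\av{G_y}|+\sum_{a,b\le2}|(G_y)_{ab}|
\]
has bounded moments of all orders, uniformly in $y$. We also set
\[
\kappa(u):=\frac{\eta^2}{u^2+\eta^2},\qquad\rho_l:=|u_l(1)|^2+|u_l(2)|^2,\qquad d_l:=|u_l(1)|^2-|u_l(2)|^2,\qquad P_l:=u_lu_l^* .
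\]

Call a function $U\ge0$ \emph{slowly varying} if $U(y)\lesssim U(y')$ whenever $|y-y'|\le\eta$. The functions $\kappa$ and $\|G_yw\|$, for any vector $w$, are slowly varying. So is $\Gamma$, by the resolvent identity and the relation $\eta G_yG_y^*=\Im G_y$. For slowly varying $U$ and weights $c_l\ge0$ we have
\begin{equation}\label{sumint}
\sum_lc_lU(\lambda_l)\lesssim\int U(y)\Big(\eta^{-1}\sum_lc_l\kappa(y-\lambda_l)\Big)dy .
\end{equation}
When $c_l=\eta$ or $c_l=\rho_l$, the bracket is at most $\Gamma(y)$.

The second preliminary bound is a weighted Wegner estimate; compare \cite{ESY}. Its proof uses the classical device of shifting the diagonal.

\begin{lemma}\label{lem:W}
For all Borel functions $g\ge0$, all $q\ge0$ and all $u\in\R$,
\[
\E\sum_l\rho_l\,g(\lambda_l)\Gamma(\lambda_l+u)^q\le C_q\|g\|_1 .
\]
\end{lemma}

\begin{proof}
For $0\le t\le\eta$ we change variables $H\to H+t$. The ratio of the densities is at most $R:=Ce^{\eta|\Tr\Psi|}$. The weights $\rho_l$ are unchanged, and $\Gamma(\lambda_l+u)$ changes by a bounded factor. Averaging over $t$, we bound the expectation by a constant times
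\[
\E R\sum_l\rho_l\Gamma(\lambda_l+u)^q\,\frac1\eta\int_0^\eta g(\lambda_l+t)\,dt\lesssim\int g(y)\,\E\big[R\,\Gamma(y)\Gamma(y+u)^q\big]dy\lesssim\|g\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{L2} for diagonal entries]
Let $E:=e_1e_1^*-e_2e_2^*$ and
\[
F(f):=\Tr Ef(H)=\sum_ld_lf(\lambda_l).
\]
By exchangeability and Jensen's inequality, $\E X_N(f)^2\le N\E F(f)^2$. So we must show that
\begin{equation}\label{goal}
\E F(f)^2\lesssim\eta\|f\|_2^2 .
\end{equation}
By Lemma \ref{lem:W}, the left side is continuous in $f\in L^2$. By density we may therefore assume that $f=\phi+\eta\phi'$ with $\phi\in C_c^\infty$. Then $\|f\|_2^2=\|\phi\|_2^2+\eta^2\|\phi'\|_2^2$.

Let $\varphi$ be the uncentered Hardy--Littlewood maximal function of $|\phi|+\eta|\phi'|$, so that $\|\varphi\|_2\lesssim\|f\|_2$. Define
\[
W(y):=\eta^{-1}\sum_l\rho_l\varphi(\lambda_l)\Gamma(\lambda_l)^2\kappa(y-\lambda_l),\qquad
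\mathcal E:=\int W^2\Gamma^3dy+\sum_l\rho_l\varphi(\lambda_l)^2\Gamma(\lambda_l)^6 .
\]
The function $W$ is slowly varying. By Cauchy--Schwarz,
\[
\int W^2\Gamma^3dy\le\int\frac{\kappa(u)}\eta\sum_l\rho_l\varphi(\lambda_l)^2\,\Gamma(\lambda_l)^4\Gamma(\lambda_l+u)^4\,du .
\]
Lemma \ref{lem:W} thus gives $\E\mathcal E\lesssim\|f\|_2^2$, and it suffices to prove that $\E F(f)^2\lesssim\eta\E\mathcal E$. Below, $\psi[x,y]$ denotes the divided difference of a function $\psi$.

\emph{Step 1: the term $\eta\phi'$ is a divergence up to a smoother term.} Consider the vector field
\[
Z:=\zeta(H),\qquad\zeta(y):=\eta\sum_ld_l\phi(\lambda_l)\kappa(y-\lambda_l).
\]
Writing $\kappa$ as a Fourier integral, we see that $Z$ is a smooth function of $H$ with bounded derivatives.

We compute its differential $DZ$ at a matrix with simple spectrum. Moving $H$ in the direction $P_l$ changes only $\lambda_l$. Hence $DZ[P_l]=\sum_kD_{kl}P_k$, where
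\[
D_{kl}=\delta_{kl}\zeta'(\lambda_k)+\eta d_l\big(\phi'(\lambda_l)\kappa(\lambda_k-\lambda_l)-\phi(\lambda_l)\kappa'(\lambda_k-\lambda_l)\big).
\]
For $k<l$, the matrices $B=cu_ku_l^*+\bar cu_lu_k^*$ form a real space of dimension $\beta$. For such $B$, the derivative $DZ[B]$ equals $\zeta[\lambda_k,\lambda_l]B$ plus a linear combination of the $P_j$. So $DZ$ is block triangular. Writing $\operatorname{tr}$ for the trace of an operator on the space of matrices, we get
\begin{equation}\label{div}
\operatorname{div}Z=\sum_kD_{kk}+\frac\beta2\sum_{k\ne l}\zeta[\lambda_k,\lambda_l],\qquad
\operatorname{tr}(DZ)^2=\sum_{k,l}D_{kl}D_{lk}+\frac\beta2\sum_{k\ne l}\zeta[\lambda_k,\lambda_l]^2 .
\end{equation}

Put $\delta Z:=\operatorname{div}Z-\Tr\Psi Z$. We have $\kappa(0)=1$, $\kappa'(0)=0$ and $\kappa(\lambda-y)=\eta\Im(\lambda-y-i\eta)^{-1}$. The first formula in \eqref{div} therefore gives $\delta Z=F(\eta\phi')-F(\phi s)$, with the random function
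\[
s(y):=\eta^2\Im\Big[\Tr\Psi G_y+\frac\beta2(\Tr G_y)^2+\Big(1-\frac\beta2\Big)\Tr G_y^2\Big].
\]
Consequently,
\begin{equation}\label{split}
F(f)=\delta Z+F(\psi),\qquad\psi:=\phi\,(1+s).
\end{equation}
From $\|G_y\|\le N$ and $\eta\Tr G_yG_y^*=\Tr\Im G_y\le N\Gamma(y)$ we get $|s|+\eta|s'|\lesssim\Gamma^2$. By the definition of $\varphi$, it follows that
\begin{equation}\label{psi}
|\psi(\lambda)|+\eta\sup_{|y-\lambda|\le\eta}|\psi[\lambda,y]|\lesssim\varphi(\lambda)\Gamma(\lambda)^2 .
\end{equation}

\emph{Step 2: the divergence.} Two integrations by parts give the standard identity
\[
\E(\delta Z)^2=\E\operatorname{tr}(DZ)^2+\E\Hess\mathcal V(Z,Z).
\]
Since $\eta|\kappa'|\le\kappa$, we have $|\zeta|\le\eta^2W$ and $|\zeta'|\le\eta W$. Also, $\rho_l\varphi(\lambda_l)\le\eta W(\lambda_l)$. Distinguishing the cases $|\lambda_k-\lambda_l|\le\eta$ and $|\lambda_k-\lambda_l|>\eta$, we find
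\[
D_{kl}^2+\zeta[\lambda_k,\lambda_l]^2\lesssim\eta^2\big(W(\lambda_k)^2+W(\lambda_l)^2\big)\kappa(\lambda_k-\lambda_l).
\]
Now $\sum_l\kappa(y-\lambda_l)\le\Gamma(y)$, so \eqref{div} and \eqref{sumint} give
\begin{equation}\label{Zbound}
|\operatorname{tr}(DZ)^2|\lesssim\eta^2\sum_kW(\lambda_k)^2\Gamma(\lambda_k)\lesssim\eta\mathcal E,\qquad\|Z\|_\HS^2\le\eta^4\sum_kW(\lambda_k)^2\lesssim\eta^3\mathcal E .
\end{equation}
Since $\|\Hess\mathcal V\|\lesssim N$, we conclude that $\E(\delta Z)^2\lesssim\eta\E\mathcal E$.

\emph{Step 3: the smoother term.} Exchanging the indices $1$ and $2$ in $H$ leaves $s$ unchanged and reverses the sign of $F(\psi)$. Hence $\E_{12}F(\psi)=0$, and the Poincar\'e inequality in the first two rows gives
\[
\E F(\psi)^2\lesssim\eta\sum_{i=1,2}\E\|(\nabla F(\psi))e_i\|^2 .
\]
The gradient is $B_1+B_2$, where $B_2$ accounts for the dependence of $s$ on $H$:
\[
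B_1=\sum_{k,l}\psi[\lambda_k,\lambda_l]P_kEP_l,\qquad B_2=\sum_ld_l\phi(\lambda_l)(\nabla s)(\lambda_l).
\]
It remains to show that $\|B_1e_i\|^2+\|B_2e_i\|^2\lesssim\mathcal E$ for $i=1,2$.

We start with $B_2$. Let $K_y:=\Psi+\beta\Tr G_y+(2-\beta)G_y$, so that $\|K_y\|\lesssim N\Gamma(y)$. With $\Im B:=(B-B^*)/2i$, differentiation of $s$ gives
\[
B_2=(\Hess\mathcal V)[Z]-\eta^2\sum_ld_l\phi(\lambda_l)\Im\big(G_{\lambda_l}K_{\lambda_l}G_{\lambda_l}\big).
\]
By \eqref{Zbound}, the first term has squared norm $O(\eta\mathcal E)$. We apply the second term to $e_i$ and test it against a unit vector $w$. Since $\|G_ye_i\|^2\le N\Gamma(y)$, the result is at most a constant times
\[
\eta^{1/2}\sum_l\rho_l\varphi(\lambda_l)\Gamma(\lambda_l)^2\|G_{\lambda_l}w\|\lesssim\eta^{1/2}\int W(y)\|G_yw\|\,dy\lesssim\|W\|_2\le\mathcal E^{1/2}.
\]
Here we used \eqref{sumint} and $\int\|G_yw\|^2dy=\pi/\eta$.

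Next, $B_1e_i=g_1(H)e_1-g_2(H)e_2$, where $g_a(\lambda):=\sum_l\psi[\lambda,\lambda_l](P_l)_{ai}$ and $|(P_l)_{ai}|\le\rho_l$. We split $g_a$ into three parts according to the identity
\[
\psi[\lambda,y]=\frac{\psi(y)}{y-\lambda-2i\eta}-\frac{\psi(\lambda)}{y-\lambda-2i\eta}-\frac{2i\eta\,\psi[\lambda,y]}{y-\lambda-2i\eta}.
\]
The second part is $-\psi(\lambda)G(\lambda+2i\eta)_{ai}$, which is $O(\varphi\Gamma^3)(\lambda)$. By \eqref{psi}, the last fraction is at most a constant times
\[
\eta^{-1}\kappa(\lambda-y)\big((\varphi\Gamma^2)(\lambda)+(\varphi\Gamma^2)(y)\big),
\]
so the third part is $O(\varphi\Gamma^3+W)(\lambda)$. By \eqref{sumint}, these two parts contribute to $\|g_a(H)e_a\|^2$ at most a constant times
\[
\sum_k\rho_k(\varphi^2\Gamma^6+W^2)(\lambda_k)\lesssim\mathcal E .
\]
By the Poisson formula, the first part equals
\[
\int\frac{\omega(x)\,dx}{x-\lambda-i\eta},\qquad\text{where}\quad\omega(x):=\frac1{\pi\eta}\sum_l\psi(\lambda_l)(P_l)_{ai}\,\kappa(x-\lambda_l)=O(W(x)).
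\]
By the resolvent identity, its contribution is
\[
\Big\|\int\omega(x)G_x^*e_a\,dx\Big\|^2=\iint\omega(x)\overline{\omega(y)}\,\frac{(G_y)_{aa}-\overline{(G_x)_{aa}}}{y-x+2i\eta}\,dx\,dy\lesssim\|\omega\|_2\|\omega\Gamma\|_2\lesssim\mathcal E .
\]
In the first inequality we used that convolution with $(x+2i\eta)^{-1}$ has norm $2\pi$ on $L^2(\R)$.

Thus $\E F(\psi)^2\lesssim\eta\E\mathcal E$. Together with \eqref{split} and Step 2, this proves \eqref{goal}.
\end{proof}

\section{Off-diagonal entries}
For the off-diagonal entries, exchangeability alone provides the variance bound. Since $\sum_{i\ne j}|f(H)_{ij}|^2\le\Tr f(H)^2$, we have
\[
\E|Y_N(f)|^2\le\frac N{N-1}\E\av{f(H)^2}.
\]
If $f$ is Riemann integrable, the right side converges to $\int f^2d\msc$ by the semicircle law. Under (S), it is at most $C\|f\|_2^2$ for every $f\in L^2(\R)$, by Lemma \ref{lem:W} with $q=0$. In both cases the analogue of \eqref{approx} holds for $Y_N$. Since every function in $\mathcal R^\alpha$ is Riemann integrable, this completes the proofs of Theorems \ref{thm:rough} and \ref{thm:L2}.

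\end{document}
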